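\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}

\title{Nonnegative isotopies, contact homeomorphisms, and coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Usher proved that a smooth image of a coisotropic submanifold under a contact homeomorphism is coisotropic, provided that the conformal factors of the approximating contactomorphisms are locally bounded away from zero. We give a short and elementary proof which works in every contact manifold and needs no hypothesis on the conformal factors. It rests on one intersection property of the zero section in $J^1\R^n$, which we derive from an explicit generating family and the Brouwer fixed point theorem.
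\end{abstract}
\maketitle

\section{Introduction}

Since the Eliashberg-Gromov theorem it has been known that some symplectic conditions, although defined by derivatives, survive uniform limits. Coisotropy is one of them: Humili\`ere, Leclercq, and Seyfaddini \cite{HLS} showed that symplectic homeomorphisms preserve it whenever the image submanifold is smooth. The Eliashberg-Gromov theorem has a contact counterpart \cite{MS}, but other results are hard to transfer, because uniform convergence of contactomorphisms gives no control over their conformal factors.

Let $(Y,\xi)$ be a contact manifold of dimension $2n+1$, not necessarily compact or coorientable. We call a homeomorphism $\psi\co Y\to Y$ a \textbf{contact homeomorphism} if there are contactomorphisms $\psi_m$ of $Y$ converging to $\psi$ in the compact-open topology. Submanifolds are embedded and have no boundary, but need not be closed as subsets. Following \cite{Huang}, a submanifold $C$ is \textbf{coisotropic at $p\in C$} if $T_pC\cap\xi_p$ contains its $d\beta$-orthogonal complement in $\xi_p$, where $\beta$ is any contact form near $p$. It is \textbf{coisotropic} if this holds at all of its points. The coisotropic submanifolds of dimension $n$ are the Legendrians.

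\begin{question}\label{q}
Can a contact homeomorphism carry a coisotropic submanifold onto a smooth submanifold that is not coisotropic?
\end{question}

Rosen and Zhang \cite{RZ} deduced from \cite{HLS} that it cannot if the conformal factors of the $\psi_m$ converge uniformly. Usher \cite[Theorem 1.2]{U} reached the same conclusion assuming only that, near each point of the submanifold, some approximating sequence has conformal factors bounded uniformly away from zero. His proof uses a disjunction energy, which he bounds from below by means of pseudoholomorphic curves in a symplectization.

This hypothesis has since been removed in two settings. Following \cite{N}, \cite{DS1}, and \cite{St1}, Dimitroglou Rizell and Sullivan \cite{DS2} treated properly embedded Legendrians when the $\psi_m$ have a common compact support. They use fragmentation to construct a positive loop of any closed non-Legendrian, and then invoke the nonexistence of such loops for the zero section of a jet space \cite{CFP}, \cite{CN}. Asano, Ike, Kuo, and Li \cite{AIKL} treated coisotropic submanifolds of cosphere bundles, assuming that each individual conformal factor is bounded, by developing a sheaf quantization for $C^0$-small contactomorphisms.

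We give a direct proof of the following statement, which contains Usher's theorem.

\begin{theorem}\label{main}
Let $\psi$ be a contact homeomorphism of a contact manifold $(Y,\xi)$, and let $C\subset Y$ be a coisotropic submanifold whose image $\psi(C)$ is a smooth submanifold. Then $\psi(C)$ is coisotropic.
\end{theorem}

The proof uses no pseudoholomorphic curves, sheaves, norms on the contactomorphism group, or fragmentation, and it quotes no rigidity theorem. Beyond calculus, Darboux's theorem, and Brouwer's theorem, we need two standard facts:
\begin{itemize}
\item[(F1)] Every point $p$ of a Legendrian submanifold $\Lambda$ lies in a contact chart to $(\R^{2n+1},\ker(dz-y\cdot dx))$ in which $p$ is the origin and $\Lambda$ is given by $y=0$, $z=0$ (see \cite[Proposition 43.18]{KM}).
\item[(F2)] Composition and inversion of homeomorphisms of a manifold are continuous in the compact-open topology \cite[Theorem 4]{Ar}.
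\end{itemize}

\begin{remark}
The preprint \cite{St2} announced a contact homeomorphism of $\R^5$ taking a Legendrian disk to a smooth, nowhere Legendrian one. This is incompatible with Theorem \ref{main}, as it is with \cite{AIKL}. A note added to \cite{St2} reports a gap in the construction.
\end{remark}

\subsection{Outline of the paper}

The central claim, Corollary \ref{flow}, is that if $\Lambda$ is Legendrian then the flow of a contact Hamiltonian $H$ vanishing on $\psi(\Lambda)$ locally preserves $\psi(\Lambda)$, however wild this set may be. Detecting coisotropy by such flows is the strategy of \cite{HLS} and \cite{U}.

Section \ref{nonnegsect} introduces the semigroup $\cP$ of contactomorphisms of $\R^{2n+1}$ that move the zero section nonnegatively. After adding a small bump function to $H$ one sees that, in a chart around a point of $\Lambda$, both $\psi^{-1}\phi_H^1\psi$ and its inverse are uniform limits of elements of $\cP$. Only the signs of the conformal factors enter here. The idea of using positivity in place of an energy is taken from \cite{DS2}, where it is in turn credited in part to \cite{St1}.

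Section \ref{rigsect} shows that such a two-sided limit cannot move the origin off the zero section. If it did, a product of three elements of $\cP$ would push the zero section downward at the origin, which Theorem \ref{barrier} forbids. This product is a variant of the displacement tricks in \cite{DS2} and \cite{U3}. Theorem \ref{barrier} is essentially known, being a form of the monotonicity of minimax values of generating families \cite{Bh}, \cite{CFP}, \cite{CN}. We prove it in full, and for our weak version no minimax theory is required. The contribution of this paper is the short local passage from Theorem \ref{barrier} to Corollary \ref{flow}.

Section \ref{coisosect} finishes the proof using Usher's observation that a dense set of points of a coisotropic submanifold lie on small Legendrians contained in it.

\section{Nonnegativity and uniform limits}\label{nonnegsect}

Given a contact form $\beta$ and a smooth function $H$, we write $X_H$ for the contact vector field determined by
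\begin{equation}\label{ham}
\beta(X_H)=H,\qquad d\beta(X_H,\cdot)|_{\xi}=-dH|_{\xi},
\end{equation}
and $\phi_H^t$ for its flow. On $\R^{2n+1}=\R^n\times\R^n\times\R$ we use the form $\alpha=dz-y\cdot dx$, and $O=\{y=0,\,z=0\}$ denotes the zero section. Contact isotopies $(\phi_t)_{t\in[0,1]}$ of $\R^{2n+1}$ are always compactly supported and start at the identity. In particular each $\phi_t^*\alpha$ is a positive multiple of $\alpha$.

\begin{dfn}
A contact isotopy $(\phi_t)$ of $\R^{2n+1}$ is \textbf{nonnegative along $O$} if $\alpha(\partial_t\phi_t(q))\geq 0$ for all $q\in O$ and $t\in[0,1]$. Let $\cP$ be the set of time-one maps of such isotopies, and let $\overline{\cP}$ be the set of homeomorphisms of $\R^{2n+1}$ that are uniform limits of elements of $\cP$.
\end{dfn}

\begin{prop}\label{basic}
The set $\cP$ has the following properties.
\begin{itemize}
\item[(i)] It is closed under composition.
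\item[(ii)] It contains the time-one map of every compactly supported contact vector field $X$ with $\alpha(X)\geq 0$ on $O$.
\end{itemize}
\end{prop}

\begin{proof}
If $(\phi_t)$ and $(\phi'_t)$ are nonnegative along $O$, then so is the path $\phi_t$ followed by $\phi_1\circ\phi'_t$, reparametrized monotonically so as to be smooth. This gives (i). For (ii), the flow of $X$ satisfies $\partial_t\phi_t(q)=d\phi_t(X(q))$, so $\alpha(\partial_t\phi_t(q))$ is a positive multiple of $\alpha(X(q))$.
\end{proof}

Now let $\psi$ be a contact homeomorphism of $(Y,\xi)$, let $\Lambda\subset Y$ be Legendrian, let $p\in\Lambda$, and let $\beta$ be a contact form near $\psi(p)$. By (F1), $p$ has arbitrarily small connected open neighborhoods $W$, with $\overline{W}$ compact and $\beta$ defined near $\psi(\overline{W})$, which can be identified with open subsets of $\R^{2n+1}$ in such a way that
\[ p=0,\qquad \xi|_W=\ker\alpha,\qquad \Lambda\cap W=O\cap W.\]
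Fix such a $W$. We extend compactly supported homeomorphisms and vector fields on $W$ trivially to $\R^{2n+1}$.

\begin{prop}\label{limit}
If $H$ is a smooth function that is compactly supported in $\psi(W)$ and vanishes on $\psi(\Lambda)$, then $\psi^{-1}\phi_H^1\psi\in\overline{\cP}$.
\end{prop}

\begin{proof}
Let $\psi_m\to\psi$ be contactomorphisms. Choose a smooth $\chi\geq 0$ with compact support in $\psi(W)$ and with $\chi=1$ on $\operatorname{supp}H$. By (F2), after discarding finitely many $m$ we may assume that the sets $\psi_m^{-1}(\operatorname{supp}\chi)$ lie in a fixed compact set $K\subset W$ and that $\beta$ is defined on $\psi_m(W)$. Then $\psi_m^*\beta=f_m\alpha$ on $W$, where $f_m$ is nowhere zero and so has a constant sign $\sigma_m\in\{\pm1\}$. Put
\[ \ep_m=\sup_{\Lambda\cap W}|H\circ\psi_m|,\qquad H_m=H+\sigma_m\ep_m\chi.\]
By construction $\sigma_mH_m\geq 0$ on $\psi_m(\Lambda\cap W)$. The contact vector field $\psi_m^*X_{H_m}$ is supported in $K$ and satisfies
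\[ \alpha(\psi_m^*X_{H_m})=\frac{H_m\circ\psi_m}{f_m}\geq 0\quad\text{on }O\cap W,\]
so its time-one map $\psi_m^{-1}\phi_{H_m}^1\psi_m$ belongs to $\cP$ by Proposition \ref{basic}(ii).

Since $H\circ\psi$ vanishes on $\Lambda$ we have $\ep_m\to0$, and hence $H_m\to H$ in $C^\infty$. By (F2), $\psi_m^{-1}\phi_{H_m}^1\psi_m\to\psi^{-1}\phi_H^1\psi$. The convergence is uniform because all of these maps are supported in $K$.
\end{proof}

\section{Rigidity for Legendrians}\label{rigsect}

All of the rigidity in this paper comes from the following statement.

\begin{theorem}\label{barrier}
For every $\phi\in\cP$, the Legendrian $\phi(O)$ intersects the set
\[ B=\{(x,y,z)\in\R^{2n+1}\mid x=0,\ z\geq 0\}.\]
\end{theorem}

We postpone the proof to Section \ref{barrierproof} and first explain how the theorem is used.

\begin{cor}\label{twosided}
If $g$ and $g^{-1}$ both belong to $\overline{\cP}$, then $g(0)\in O$.
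\end{cor}

\begin{proof}
Choose $a_m,b_m\in\cP$ with $a_m\to g^{-1}$ and $b_m\to g$ uniformly. Then $a_mb_m\to\mathrm{id}$ uniformly, since $g^{-1}$, as a uniform limit of compactly supported maps, is uniformly continuous.

Suppose that $g(0)\notin O$. The closed set $g^{-1}(O)$ then misses the origin, so some open ball $D$ around the origin is disjoint from $a_m(O)$ for all large $m$. Cutting off the Hamiltonian $-1$ gives a contact vector field $X$, compactly supported in $D$, that equals $-\partial_z$ near the origin. Let $\theta$ be its time-$\tau$ map for a small $\tau>0$. Points of $O$ near the origin move straight down under $\theta$, and the others move too little to reach $\{x=0\}$. Thus $\theta(O)\cap\{x=0\}=\{(0,0,-\tau)\}$. As $\theta(O)$ agrees with $O$ outside a compact set, it lies at a positive distance from $B$.

For large $m$ the vector field $a_m^*(\tau X)$ vanishes on $O$, so $a_m^{-1}\theta a_m\in\cP$ by Proposition \ref{basic}(ii). By Proposition \ref{basic}(i),
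\[ \theta a_mb_m=a_m\circ(a_m^{-1}\theta a_m)\circ b_m\in\cP.\]
But $\theta a_mb_m\to\theta$ uniformly, so $\theta a_mb_m(O)$ is disjoint from $B$ for large $m$. This contradicts Theorem \ref{barrier}.
\end{proof}

\begin{cor}\label{flow}
Let $\psi$ be a contact homeomorphism of $(Y,\xi)$, let $\Lambda\subset Y$ be Legendrian, and let $q\in\psi(\Lambda)$. Let $\beta$ be a contact form and $H$ a smooth function on a neighborhood $U$ of $q$, with $H=0$ on $\psi(\Lambda)\cap U$. Then $\phi_H^t(q)\in\psi(\Lambda)$ whenever $|t|$ is sufficiently small.
\end{cor}

\begin{proof}
Take $W$ as in Section \ref{nonnegsect} around $p=\psi^{-1}(q)$, with $\psi(\overline{W})\subset U$. Cutting $H$ off away from $q$ does not change $\phi_H^t(q)$ for small $|t|$, so we may assume that $H$ is compactly supported in $\psi(W)$. Proposition \ref{limit}, applied to $tH$ and to $-tH$, shows that $g=\psi^{-1}\phi_H^t\psi$ and $g^{-1}$ lie in $\overline{\cP}$. By Corollary \ref{twosided} we have $g(p)\in O\cap W\subset\Lambda$, which is the assertion.
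\end{proof}

\subsection{Proof of Theorem \ref{barrier}}\label{barrierproof}

The following lemma is a weak form of Chekanov's theorem on generating families \cite{Chek}. We prove it by a composition formula of the kind introduced by Chaperon \cite{Chap}. For $\eta=(\eta_1,\eta_2)\in\R^N\times\R^N$ write $Q(\eta)=\eta_1\cdot\eta_2$.

\begin{lemma}\label{gf}
For every contact isotopy $(\phi_t)$ of $\R^{2n+1}$ there are $N\geq0$ and a smooth function $S(t,x,\eta)$ on $[0,1]\times\R^n\times\R^{2N}$ such that:
\begin{itemize}
\item[(i)] $S(0,x,\eta)=Q(\eta)$, and $S-Q$, $\partial_xS$, and $\partial_tS$ are bounded;
\item[(ii)] $|\partial_\eta S|\geq c|\eta|-c'$ for some constants $c,c'>0$;
\item[(iii)] for each point $(t,x,\eta)$ at which $\partial_\eta S=0$, there is $q\in O$ with
\[ \phi_t(q)=(x,\partial_xS,S)\quad\text{and}\quad\alpha(\partial_t\phi_t(q))=\partial_tS.\]
\end{itemize}
\end{lemma}

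\begin{proof}
For the constant isotopy take $N=0$ and $S=0$. A general isotopy factors as $\theta^k_t\circ\cdots\circ\theta^1_t$, where $\theta^j_t=\phi_{jt/k}\circ\phi_{(j-1)t/k}^{-1}$. These factors are supported in a fixed compact set, and they are uniformly $C^1$-close to the identity when $k$ is large. It therefore suffices to show that, if an isotopy $(\phi_t)$ admits a function $S$ as in the lemma and $(\theta_t)$ is such a factor, then $(\theta_t\circ\phi_t)$ admits one too.

Write $\theta_t(x,y,z)=(x',y',z')$. On $[0,1]\times\R^{2n+1}$ we have
\[ dz'-y'\cdot dx'=f\,(dz-y\cdot dx)+h\,dt,\]
where $f>0$ and $h=\alpha(\partial_t\theta_t)$. Put $w=z+y\cdot(x'-x)$. For each $t$ the map $(x,y,z)\mapsto(x',y,w)$ is $C^1$-close to the identity and equal to it outside a compact set, so it is a diffeomorphism. We may thus use $(t,x',y,w)$ as coordinates and write $z'=F(t,x',y,w)$. Since $dz-y\cdot dx=dw-y\cdot dx'-(x'-x)\cdot dy$, we obtain
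\begin{equation}\label{dF}
dF=h\,dt+(y'-fy)\cdot dx'-f\,(x'-x)\cdot dy+f\,dw.
\end{equation}
The functions $F-w$, $f-1$, $h$, $x'-x$, and $y'-fy$ have compact support, and $F=w$ when $t=0$.

Take $(\eta,y,v)\in\R^{2N}\times\R^n\times\R^n$ as the new auxiliary variable, with quadratic form $Q(\eta)+y\cdot v$, and define
\[ \tilde S(t,x',\eta,y,v)=F(t,x',y,w),\quad\text{where }w=S(t,x'-v,\eta)+y\cdot v.\]
By (\ref{dF}),
\begin{gather}
\partial_\eta\tilde S=f\,\partial_\eta S,\qquad \partial_v\tilde S=f\,(y-\partial_xS),\qquad \partial_y\tilde S=f\,\big(v-(x'-x)\big),\label{fiber}\\
\partial_{x'}\tilde S=(y'-fy)+f\,\partial_xS,\qquad \partial_t\tilde S=h+f\,\partial_tS.\label{base}
\end{gather}
Here the derivatives of $S$ are evaluated at $(t,x'-v,\eta)$, while $f,h,x,y'$ are evaluated at the point with coordinates $(t,x',y,w)$.

Property (i) for $\tilde S$ follows from the definition and (\ref{base}). Property (ii) follows from (\ref{fiber}), because $1/f$, $\partial_xS$, and $x'-x$ are bounded. For (iii), suppose that the three derivatives in (\ref{fiber}) vanish. Then
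\[ \partial_\eta S=0,\qquad y=\partial_xS,\qquad x=x'-v,\qquad z=w-y\cdot v=S.\]
So (iii) for $S$ gives $q\in O$ with $\phi_t(q)=(x,y,z)$ and $\alpha(\partial_t\phi_t(q))=\partial_tS$. By (\ref{base}) and the chain rule,
\[ (x',\partial_{x'}\tilde S,\tilde S)=(x',y',z')=\theta_t(\phi_t(q)),\qquad \partial_t\tilde S=\alpha\big(\partial_t(\theta_t\circ\phi_t)(q)\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{barrier}]
Suppose that $(\phi_t)$ is nonnegative along $O$ and that $\phi_1(O)\cap B=\varnothing$. Take $S$ from Lemma \ref{gf} and put $s_t(\eta)=S(t,0,\eta)$. By (iii), we have $\partial_ts_t\geq0$ at the critical points of $s_t$, and all critical values of $s_1$ are negative. The critical set of $s_1$ is compact by (ii), so these values are all less than $-\ep$ for some $\ep>0$. Set
\[ V_t=\frac{\nabla s_t}{\sqrt{1+|\nabla s_t|^2}},\qquad \rho_t=ds_t(V_t)\geq 0.\]
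The function $\rho_t$ vanishes only at critical points of $s_t$, and by (ii) it tends to infinity with $|\eta|$, uniformly in $t$. Hence there is $\delta>0$ such that $\rho_t(\eta)\geq\delta$ on the closed set
\[ \{(t,\eta)\mid\partial_ts_t(\eta)\leq-\ep\}\cup\{(1,\eta)\mid s_1(\eta)\geq-\ep\}.\]
By (i) we can choose an upper bound $M$ for $|\partial_ts_t|$ and $|s_1-Q|$. Fix $\lambda$ with $\lambda\delta>M+\ep$.

For $u\in\R^N$ let $\gamma_u\co[0,2]\to\R^{2N}$ solve
\[ \dot\gamma_u(t)=\lambda V_{\min\{t,1\}}(\gamma_u(t)),\qquad\gamma_u(0)=(u,0).\]
The solution exists on all of $[0,2]$ because $|V_t|\leq1$. On $[0,1]$ our choices give
\[ \frac{d}{dt}s_t(\gamma_u(t))=\partial_ts_t+\lambda\rho_t\geq-\ep.\]
Since $s_0(\gamma_u(0))=Q(u,0)=0$, it follows that $s_1(\gamma_u(1))\geq-\ep$. On $[1,2]$ the function $s_1\circ\gamma_u$ is nondecreasing, so it remains at least $-\ep$, and its derivative is therefore at least $\lambda\delta$. Thus $s_1(\gamma_u(2))>M$, and so
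\begin{equation}\label{pos}
Q(\gamma_u(2))>0\quad\text{for all }u\in\R^N.
\end{equation}

On the other hand $|\gamma_u(2)-(u,0)|\leq2\lambda$, so the first component of $\gamma_u(2)\in\R^N\times\R^N$ has the form $u-e(u)$ with $e$ continuous and $|e|\leq2\lambda$. By Brouwer's theorem $e$ has a fixed point $u$ in the closed ball of radius $2\lambda$. For this $u$ we get $Q(\gamma_u(2))=0$, contradicting (\ref{pos}).
\end{proof}

\section{Coisotropic submanifolds}\label{coisosect}

To pass from Corollary \ref{flow} to Theorem \ref{main} we need two facts of smooth contact geometry. Let $C\subset Y$ be a submanifold of codimension $k$. Near any of its points we can choose a contact form $\beta$ and \textbf{defining functions} $H_1,\ldots,H_k$, meaning that $C$ is locally their regular common zero set. For $q\in C$ in this neighborhood, let $E_q$ be the $d\beta$-orthogonal complement of $T_qC\cap\xi_q$ in $\xi_q$.

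\begin{lemma}\label{span}
The vectors $X_{H_1}(q),\ldots,X_{H_k}(q)$ span $E_q$. Consequently $C$ is coisotropic at $q$ if and only if they are all tangent to $C$, and the set of points at which $C$ is coisotropic is closed in $C$.
\end{lemma}

\begin{proof}
By (\ref{ham}) these vectors lie in $\xi_q$, and the orthogonal complement of their span is $\xi_q\cap\bigcap_j\ker dH_j=\xi_q\cap T_qC$. This proves the first assertion. Coisotropy at $q$ is then the closed condition that $dH_i(X_{H_j})$ vanish at $q$ for all $i,j$.
\end{proof}

The next statement is due to Usher \cite[Section 4]{U}, who obtains it by coisotropic reduction. We use the method of characteristics instead.

\begin{prop}\label{dense}
If $C$ is coisotropic, then the union of the Legendrian submanifolds of $Y$ contained in $C$ is dense in $C$.
\end{prop}

\begin{proof}
Let $U\subset C$ be nonempty and relatively open. If $U$ is everywhere tangent to $\xi$, then its tangent spaces are isotropic as well as coisotropic, so $U$ is itself Legendrian.

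Otherwise choose $p\in U$ with $T_pC\not\subset\xi_p$, and take $\beta,H_1,\ldots,H_k$ near $p$ as above. Then $T_pC\cap\xi_p$ has codimension $k$ in $\xi_p$, so $E_p$ is an isotropic subspace with basis $X_{H_1}(p),\ldots,X_{H_k}(p)$. Choose a Lagrangian subspace $\ell\subset\xi_p$ with $\ell\cap E_p=0$. Taking orthogonal complements gives $\ell+(T_pC\cap\xi_p)=\xi_p$, and hence $\ell+T_pC=T_pY$. There is a Legendrian $L$ through $p$ with $T_pL=\ell$, since for the Darboux form $dz+\frac12(x\cdot dy-y\cdot dx)$ every Lagrangian subspace of $\{z=0\}$ is Legendrian. By transversality, $I_0=L\cap C$ is near $p$ a submanifold of dimension $n-k$, and it is tangent to $\xi$.

For $j=1,\ldots,k$, let $I_j$ be the set swept out by a small neighborhood of $p$ in $I_{j-1}$ under $\phi_{H_j}^t$ for small $|t|$. The fields $X_{H_j}$ are tangent to $C$ by Lemma \ref{span}, and at $p$ they are linearly independent modulo $T_pI_0\subset\ell$. So $I_j$ is a submanifold of $C$ of dimension $n-k+j$. By induction it is tangent to $\xi$, because $\phi_{H_j}^t$ preserves $\xi$ and $\beta(X_{H_j})=H_j=0$ on $C$. Thus $I_k$ is a Legendrian with $p\in I_k\subset C$.
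\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda\subset C$ be a Legendrian submanifold and let $q\in\psi(\Lambda)$. Choose a contact form and defining functions $H_j$ for $\psi(C)$ near $q$. These functions vanish on $\psi(\Lambda)$, so by Corollary \ref{flow} the integral curve of each $X_{H_j}$ through $q$ stays in $\psi(\Lambda)\subset\psi(C)$ for a short time. Hence each $X_{H_j}(q)$ is tangent to $\psi(C)$, and Lemma \ref{span} shows that $\psi(C)$ is coisotropic at $q$. Such points $q$ are dense in $\psi(C)$ by Proposition \ref{dense}. Since coisotropy is a closed condition, again by Lemma \ref{span}, $\psi(C)$ is coisotropic at every point.
\end{proof}

\begin{thebibliography}{AIKL25}
\bibitem[Ar46]{Ar} R. Arens. \emph{Topologies for homeomorphism groups}. Amer. J. Math. \textbf{68} (1946), 593--610.
\bibitem[AIKL25]{AIKL} T. Asano, Y. Ike, C. Kuo, and W. Li. \emph{$C^0$-rigidity of Legendrians and coisotropics via sheaf quantization}. arXiv:2510.01746.
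\bibitem[Bh01]{Bh} M. Bhupal. \emph{A partial order on the group of contactomorphisms of $\R^{2n+1}$ via generating functions}. Turkish J. Math. \textbf{25} (2001), 125--135.
\bibitem[Cha95]{Chap} M. Chaperon. \emph{On generating families}. In \emph{The Floer memorial volume}, Progr. Math. \textbf{133}, Birkh\"auser, 1995, 283--296.
\bibitem[Che96]{Chek} Yu. Chekanov. \emph{Critical points of quasi-functions and generating families of Legendrian manifolds}. Funct. Anal. Appl. \textbf{30} (1996), 118--128.
\bibitem[CN10]{CN} V. Chernov and S. Nemirovski. \emph{Legendrian links, causality, and the Low conjecture}. Geom. Funct. Anal. \textbf{19} (2010), 1320--1333.
\bibitem[CFP10]{CFP} V. Colin, E. Ferrand, and P. Pushkar. \emph{Positive isotopies of Legendrian submanifolds and applications}. arXiv:1004.5263.
\bibitem[DS22a]{DS1} G. Dimitroglou Rizell and M. Sullivan. \emph{$C^0$-limits of Legendrian knots and contact non-squeezing}. arXiv:2201.04579.
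\bibitem[DS22b]{DS2} G. Dimitroglou Rizell and M. Sullivan. \emph{$C^0$-limits of Legendrians and positive loops}. arXiv:2212.09190.
\bibitem[H15]{Huang} Y. Huang. \emph{On Legendrian foliations in contact manifolds I: Singularities and neighborhood theorems}. Math. Res. Lett. \textbf{22} (2015), 1373--1400.
\bibitem[HLS15]{HLS} V. Humili\`ere, R. Leclercq, and S. Seyfaddini. \emph{Coisotropic rigidity and $C^0$-symplectic geometry}. Duke Math. J. \textbf{164} (2015), 767--799.
\bibitem[KM97]{KM} A. Kriegl and P. Michor. \emph{The convenient setting of global analysis}. Math. Surveys Monogr. \textbf{53}, AMS, 1997.
\bibitem[MS14]{MS} S. M\"uller and P. Spaeth. \emph{Gromov's alternative, Eliashberg's shape invariant, and $C^0$-rigidity of contact diffeomorphisms}. Internat. J. Math. \textbf{25} (2014), no. 14.
\bibitem[N20]{N} L. Nakamura. \emph{$C^0$-limits of Legendrian submanifolds}. arXiv:2008.00924.
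\bibitem[RZ18]{RZ} D. Rosen and J. Zhang. \emph{Chekanov's dichotomy in contact topology}. arXiv:1808.08459.
\bibitem[St22]{St1} M. Stoki\'c. \emph{New steps in $C^0$ symplectic and contact geometry of smooth submanifolds}. arXiv:2202.07996.
\bibitem[St24]{St2} M. Stoki\'c. \emph{$C^0$-flexibility of Legendrian discs in $\R^5$}. arXiv:2406.04194.
\bibitem[U19]{U3} M. Usher. \emph{Local rigidity, symplectic homeomorphisms, and coisotropic submanifolds}. arXiv:1912.13043.
\bibitem[U20]{U} M. Usher. \emph{Local rigidity, contact homeomorphisms, and conformal factors}. arXiv:2001.08729.
\end{thebibliography}
\end{document}
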